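\documentclass[10pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

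\title{The classification of closed normal contact $5$-manifolds\\ via the Reeb flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1997, H. Geiges determined the closed $3$-manifolds that carry a normal almost contact structure. We pass to dimension five. Here the Levi form can be indefinite, and the Reeb vector field of a normal structure with contact form $\eta$ need not be Killing for any metric.

We classify all closed normal contact $5$-manifolds on which the Reeb field cannot be made Killing, that is, for which no compatible metric has a characteristic connection. Up to finite covers they form three explicit families: unit tangent bundles of hyperbolic $3$-manifolds, principal $T^3$-bundles over $S^2$, and $T^3$-bundles over arithmetic hyperbolic surfaces. No homogeneity, analyticity, geodesic completeness or dynamical hypothesis is made. We also prove a structure theorem for normal structures of lower constant rank. It follows that some closed almost contact $5$-manifolds have no normal structure of constant rank.
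\end{abstract}

\tableofcontents

%------------------------------------
\section{Introduction}

Normal almost contact structures are the odd dimensional version of complex structures: $(M,\f,\xi,\eta)$ is normal when the associated almost complex structure of $M\times\R$ is integrable \cite{Blair}. Sasakian, quasi-Sasakian and cok\"ahler manifolds are all normal. With a compatible metric, normal structures make up the class $\calC_3\oplus\cdots\oplus\calC_8$ of D. Chinea and C. Gonzalez \cite{CG}. I. Agricola, D. Di Pinto, G. Dileo and M. Kuhrt \cite{ADDK} have recast these classes in terms of the endomorphisms $S=\f\circ\nabla^g\xi$ and $h=\frac12\Lie_\xi\f$, and have identified the ones that admit a characteristic connection in the sense of Friedrich and Ivanov \cite{FI}. For a normal structure the only obstruction is the skew-symmetric part of $S$. This is the component in $\calC_5\oplus\calC_8$, and it vanishes exactly when $\xi$ is Killing.

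Such a description is pointwise, and it depends on the metric. It leads to a global question: \emph{on which closed normal manifolds does this obstruction survive every change of metric?} If it can be removed, the Reeb flow is part of a torus action, and the methods of Sasakian geometry and of connections with skew torsion become available \cite{BG,BFFG}. The structures to be found are those that lie outside this theory.

In dimension three the answer is known. H. Geiges \cite{Geiges} classified the closed manifolds with a normal almost contact structure. M. Manjar\'in \cite{Man} determined their Reeb flows, using the classification of transversely holomorphic flows by Brunella and Ghys \cite{Bru,Ghys}. In that dimension $\xi$ is automatically Killing when $\eta$ is a contact form, because the Levi form is definite. In dimension five transversely holomorphic flows are not classified. The closest results known to us, due to Y. Fang \cite{Fang} and M. Abouanass \cite{Abo}, assume that the flow is Anosov.
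\\

Our main result answers the question for closed $5$-manifolds when $\eta$ is a contact form (Theorem \ref{thm:main} and Table \ref{table}). Either $\xi$ is Killing for some compatible metric, or a finite cover of $(M,\f,\xi,\eta)$ is isomorphic to an explicit model on
\begin{itemize}
\item the unit tangent bundle of a closed hyperbolic $3$-manifold,
\item a principal $T^3$-bundle over $S^2$, or
\item a $T^3$-bundle over the hyperbolic surface attached to a rational ternary quadratic form.
\end{itemize}
Equivalently, this classifies the closed Levi-nondegenerate CR $5$-manifolds with a transverse symmetry that is not equicontinuous. The local prototypes of the models are the neutral K\"ahler structures on spaces of oriented geodesics \cite{GK1,GK2,GG,Sal}. The manifolds of the last family have no circle action, so none of their almost contact metric structures has a characteristic connection (Corollary \ref{cor:char}).

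The proof starts from the direction that the flow contracts most, an idea taken from A. Zeghib's work on Lorentzian isometries \cite{Zeg}. In our setting this direction turns out to converge to a \emph{parallel} line field (Proposition \ref{prop:parallel}). If there are two limits, the flow is Anosov and the theorem of Benoist, Foulon and Labourie \cite{BFL} applies. Most of the work concerns the case of a single limit. There we construct a Riemannian foliation of codimension two, prove that its transverse curvature is a nonzero constant, and deduce that its leaves are tori.

We then treat degenerate Levi forms of constant rank (Theorem \ref{thm:lower}). Together, the two theorems give a topological obstruction: a closed $5$-manifold with $b_1=0$ and positive simplicial volume has no normal almost contact structure of constant rank (Theorem \ref{thm:top}). In lower rank we obtain a structure theorem but not normal forms, and structures of non-constant rank are not treated.

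%------------------------------------
\section{Tools for the study of the Reeb flow}

\subsection{Review of normal almost contact structures}

Manifolds are smooth and connected. An almost contact structure $(\f,\xi,\eta)$ satisfies $\f^2=-I+\eta\otimes\xi$ and $\eta(\xi)=1$. We write $\calH=\Ker\eta$, and we denote the flow of $\xi$ by $\psi_t$. We shall use the following description of normality \cite[Section 2.1]{Man}.
\begin{quote}
(N)\quad A normal almost contact structure is the same as a transversely holomorphic foliation by curves, together with a $1$-form $\eta$ that is nowhere zero on the leaves and whose differential is basic of type $(1,1)$.
\end{quote}
In particular $\psi_t$ preserves the structure, and $\psi_t\times\mathrm{id}$ is a biholomorphism of the complex manifold $M\times S^1$.

The \emph{Levi form} is the symmetric, $\f$-invariant form $\ell(X,Y)=d\eta(X,\f Y)$ on $\calH$. The \emph{rank} of the structure at a point is one more than the real rank of $\ell$. In dimension five it is $1$, $3$ or $5$. We speak of a \emph{normal contact} structure when $\eta$ is a contact form; the Levi form is not required to be definite.

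\begin{lemma}\label{lem:iso}
On a closed normal almost contact manifold the following are equivalent:
\begin{enumerate}
\item $\xi$ is Killing for some compatible metric;
\item some compatible metric admits a characteristic connection, that is, a metric connection with skew torsion preserving the structure;
\item the differentials $d\psi_t$, $t\in\R$, are uniformly bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite{FI}, a characteristic connection exists precisely when $\xi$ is Killing and the tensor $N_\f$ is a $3$-form. Here $N_\f=0$, so 1 and 2 are equivalent. Clearly 1 implies 3. Assume 3. By the theorems of Ascoli and Weierstrass, the maps $\psi_t\times\mathrm{id}$ have compact closure in the Lie group of biholomorphisms of $M\times S^1$. This closure is a torus acting on $M$ by automorphisms of $(\f,\xi,\eta)$. Averaging a compatible metric over it gives 1.
\end{proof}

\begin{definition}
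A structure satisfying these conditions is called \emph{isometric}.
\end{definition}

\begin{lemma}\label{lem:proper}
Let $V$ be a normal almost contact manifold on which $\xi$ is complete. Suppose that all automorphisms of $V$ preserve a pseudo-Riemannian metric. Then they form a Lie group. If there are frames $e_k$ and times $|t_k|\to\infty$ such that $e_k$ and $d\psi_{t_k}(e_k)$ stay in a compact set of frames, then $\{\psi_t\}$ has compact closure in this group.
\end{lemma}
\begin{proof}
The automorphisms form a closed subgroup of the isometry group, which is a Lie group acting properly on the frame bundle \cite{Kob}. Hence $(\psi_{t_k})$ has a convergent subsequence. A one-parameter subgroup of a Lie group is either properly embedded or relatively compact.
\end{proof}

We also need two results on Riemannian foliations of closed manifolds.
\begin{itemize}
\item (Molino \cite{Mol}.) The lift of the foliation to the bundle of oriented transverse orthonormal frames is transversely parallelizable. The diffeomorphisms preserving the lift act transitively. Its leaf closures are the fibres of a fibre bundle, and on each of them it is a Lie foliation with dense leaves. The Lie algebra of this Lie foliation is called the \emph{structural Lie algebra}.
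\item (Carri\`ere \cite{Car}; see also \cite{AR}.) If the lifted leaves have polynomial growth, the structural Lie algebra is nilpotent. If they are F\o lner, it is solvable.
\end{itemize}

\subsection{The model structures}

\begin{example}[Anosov models]\label{ex:anosov}
Let $N$ be a closed oriented $3$-manifold of constant negative curvature. Let $\eta_0$ be the canonical contact form of $T^1N$, and let $\xi_0$ be the geodesic spray. The normal space to the orbit of a geodesic $c$ is the space of Jacobi fields $Y\perp\dot c$. The rule $Y\mapsto\dot c\times Y$ makes the flow transversely holomorphic, and $d\eta_0$ is of type $(1,1)$ with signature $(1,1)$ \cite{GG,Sal}. By (N), each form
\[
\eta=\eta_0+\vartheta,\qquad d\vartheta=0,\quad 1+\vartheta(\xi_0)>0,
\]
defines a normal contact structure. Its Reeb flow is Anosov.
\end{example}

\begin{example}[Torus bundle models]\label{ex:torus}
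For $\eps=\pm1$, equip $\R^3$ with the form $\langle x,x\rangle=\eps x_0^2+x_1^2+x_2^2$, and let $G_\eps$ be the identity component of its orthogonal group. Let $\Sigma$ be the sphere or the hyperbolic plane in $\{\langle x,x\rangle=\eps\}$, with an orientation. Choose:
\begin{itemize}
\item a lattice $\Lambda\subset\R^3$, and a discrete group $\Delta\subset G_\eps$ that preserves $\Lambda$ and acts freely and cocompactly on $\Sigma$;
\item a principal $\R^3/\Lambda$-bundle $x:\widehat M\to\Sigma$ with connection form $\Theta$, and a lift of the action of $\Delta$ with $\delta^*\Theta=\delta\Theta$ for $\delta\in\Delta$;
\item a $\Delta$-invariant vector $v$ with $\langle x+v,x\rangle\ne0$ on $\Sigma$.
\end{itemize}
Thus $\Delta=1$ and $|v|<1$ if $\eps=1$, while $v=0$ if $\eps=-1$. On $M=\widehat M/\Delta$ put
\begin{equation}\label{eq:modeleta}
\eta=\langle x+v,\Theta\rangle .
\end{equation}
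To define the transverse complex structure, take an oriented orthonormal frame $e_1,e_2$ of $\Sigma$, set $e=\frac12(e_1-ie_2)$, and write
\begin{equation}\label{eq:modelframe}
dx=\zeta e+\bar\zeta\bar e,\qquad de=-\alpha e-\tfrac\eps2\bar\zeta x,\qquad \Theta=\gamma x+\varpi e+\bar\varpi\bar e .
\end{equation}
Differentiation gives $d\zeta=\alpha\wedge\zeta$, $d\alpha=-\frac\eps2\zeta\wedge\bar\zeta$, and
\begin{equation}\label{eq:dTheta}
d\Theta=\Big(d\gamma-\tfrac\eps2(\zeta\wedge\bar\varpi+\bar\zeta\wedge\varpi)\Big)x
+2\operatorname{Re}\big((d\varpi-\alpha\wedge\varpi-\gamma\wedge\zeta)e\big).
\end{equation}
As $d\Theta$ is a multiple of $\zeta\wedge\bar\zeta$, the forms $\zeta,\varpi$ generate a differential ideal. They are therefore the $(1,0)$-forms of a transversely holomorphic foliation by curves. Moreover
\[
d\eta\equiv\tfrac12(\zeta\wedge\bar\varpi+\bar\zeta\wedge\varpi)\pmod{\zeta\wedge\bar\zeta}.
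\]
So (N) gives a normal contact structure of signature $(1,1)$. On the fibre over $x$, the map $\psi_t$ is the translation by $tx/\langle x+v,x\rangle$. Hence $d\psi_t$ grows linearly.
\end{example}

\begin{remark}\label{rem:arith}
The models with $\eps=-1$ are arithmetic. Indeed, $\Delta$ is Zariski dense in $G_{-1}$, so its invariant quadratic forms make up a line. This line is defined by equations that are rational with respect to $\Lambda$. Hence $\langle\,,\rangle$ is proportional to a rational form $q$, and $\Delta$ has finite index in $SO(q,\Z)$. Cocompactness means that $q$ does not represent zero over $\mathbb{Q}$. Conversely, each indefinite ternary form with this property, such as $x_1^2+x_2^2-3x_0^2$, gives examples with $\widehat M=\Sigma\times\R^3/\Z^3$.
\end{remark}

\subsection{The asymptotic line field}

Let $M$ be a closed normal contact $5$-manifold that is not isometric. The Levi form is invariant under the flow, so it must have signature $(1,1)$. It is a pseudo-K\"ahler metric on the local orbit spaces. Pulling back their Levi-Civita connections, we get a connection $\nabla$ on $\calH$ which preserves $\f$ and $\ell$. The flow preserves $\nabla$, and $d\psi_t|_\calH$ is the parallel transport along the orbits.

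Split $\calH$ into $\ell$-orthogonal complex line bundles on which $\ell$ is positive and negative, and let $g$ be the Hermitian metric equal to $\pm\ell$ on them. In adapted frames $d\psi_t|_\calH$ lies in $U(1,1)$, so its singular values are $\lambda_t\ge1$ and $\lambda_t^{-1}$. Applying Lemma \ref{lem:proper} to the metric $\ell+\eta^2$, we obtain
\begin{equation}\label{eq:diverge}
\min_M\lambda_t\to\infty\qquad\text{as }|t|\to\infty .
\end{equation}
For large $|t|$, let $E_t\subset\calH$ be the smooth complex line field on which $d\psi_t$ has norm $\lambda_t^{-1}$.

\begin{proposition}\label{prop:parallel}
Every sequence $|t_k|\to\infty$ has a subsequence along which $E_{t_k}$ converges uniformly. The limit is a parallel, $\ell$-null complex line field. In particular it is smooth and invariant under the flow.
\end{proposition}
\begin{proof}
Write $g_t=\psi_t^*g$ and $\lambda=\lambda_t$. Let $e,e'$ be local unit sections of $E_t$ and of its $g$-orthogonal complement. Then $g_t(e,\cdot)=\lambda^{-2}g(e,\cdot)$ and $g_t(\cdot,e')=\lambda^2g(\cdot,e')$. Differentiate the first identity along a unit vector $X\in TM$ and evaluate on $e'$:
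\[
(\lambda^2-\lambda^{-2})\,g(\nabla_Xe,e')=\lambda^{-2}(\nabla_Xg)(e,e')-(\nabla_Xg_t)(e,e').
\]
Since the flow preserves $\nabla$,
\[
|(\nabla_Xg_t)(e,e')|=|(\nabla_{d\psi_tX}\,g)(d\psi_te,d\psi_te')|\le\|\nabla g\|_\infty\,\lambda\cdot\lambda^{-1}\cdot\lambda .
\]
Thus the covariant derivative of $E_t$ is $O(\lambda^{-1})$, and it tends uniformly to zero by \eqref{eq:diverge}. Ascoli's theorem gives a convergent subsequence, and the limit is invariant under parallel transport along every path. It is null because $|\ell(e,e)|=|\ell(d\psi_te,d\psi_te)|\le\lambda^{-2}$.
\end{proof}

\begin{definition}
The structure is \emph{hyperbolic} if there are two different limit fields. Otherwise it is \emph{parabolic}, and $E_t$ converges uniformly to a single field $\calF$ as $t\to\pm\infty$.
\end{definition}

%------------------------------------
\section{Classification of closed normal contact $5$-manifolds}

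\subsection{The classification theorem and the hyperbolic case}

\begin{theorem}\label{thm:main}
Let $(M,\f,\xi,\eta)$ be a closed normal contact $5$-manifold. Exactly one of the following holds:
\begin{enumerate}
\item $\xi$ is Killing for some compatible metric;
\item a finite cover of $(M,\f,\xi,\eta)$ is isomorphic to an Anosov model (Example \ref{ex:anosov});
\item a finite cover of $(M,\f,\xi,\eta)$ is isomorphic to a torus bundle model with $\eps=1$ or $\eps=-1$ (Example \ref{ex:torus}).
\end{enumerate}
\end{theorem}

The growth of $d\psi_t$ shows that the cases exclude each other. That they are exhaustive is the content of Propositions \ref{prop:hyp} and \ref{prop:torus}.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Type & Growth of $d\psi_t$ & Geometry, up to a finite cover\\ \midrule
isometric & bounded & the flow lies in a torus action\\
parabolic, $\eps=1$ & linear & principal $T^3$-bundle over $S^2$\\
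parabolic, $\eps=-1$ & linear & $T^3$-bundle over an arithmetic surface\\
hyperbolic & exponential & $T^1N$, with $N$ a hyperbolic $3$-manifold\\ \bottomrule
\end{tabular}
\caption{Closed normal contact $5$-manifolds}
\label{table}
\end{table}

\begin{proposition}\label{prop:hyp}
A hyperbolic structure is finitely covered by an Anosov model.
\end{proposition}
\begin{proof}
Two different parallel line fields differ at every point, so $\calH=\calF\oplus\calF'$ with both summands smooth and invariant. The Levi form pairs them nondegenerately. If $a_t$ is the norm of $d\psi_t$ on $\calF$, its norm on $\calF'$ is therefore uniformly comparable to $a_t^{-1}$. By \eqref{eq:diverge}, $|\log a_t|\to\infty$ uniformly. Since $M$ is connected, for large $t$ the map $\psi_t$ contracts one summand everywhere and expands the other. So the flow is a contact Anosov flow with smooth stable and unstable bundles.

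By \cite{BFL}, such a flow is, up to finite covers, smoothly conjugate to the flow of $\xi_0/(1+\vartheta(\xi_0))$. Here $\xi_0$ is the geodesic spray of a closed locally symmetric space $N$ of negative curvature, and $\vartheta$ is a closed $1$-form. In our case $N$ has dimension three, hence constant curvature, and we may take it oriented. The forms $\eta$ and $\eta_0+\vartheta$ are both invariant and equal to $1$ on $\xi$. Invariant forms vanish on the stable and unstable bundles, so the two coincide.

It remains to identify $\f$ on the normal bundle of the orbits. An oriented orthonormal frame of $N$ identifies the stable part of this bundle with $\R^2$. Along the frame flow, the differential of the flow then acts by homotheties. Thus $\f$ gives a function from the frame bundle to the complex structures of $\R^2$ which is invariant under the frame flow. By Moore's ergodicity theorem \cite{Moore} this function is constant. It is also $SO(2)$-equivariant, so its value is the rotation by $\pm\pi/2$. Orient $N$ so that the sign is positive. The invariance of $d\eta$ under $\f$ now determines $\f$ on the unstable part.
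\end{proof}

\subsection{A Riemannian foliation in the parabolic case}

For the rest of this section the structure is parabolic. Put $\calG=\calF\oplus\R\xi$ and $\nu=TM/\calG$. At each point, the null complex lines other than $\calF$ form a real affine line. We can therefore choose a smooth null complement $\calF'$ of $\calF$ in $\calH$.

Let $P\to M$ be the $\C^*$-bundle of nonzero complex linear forms on $\nu$, with tautological $1$-form $\zeta$. There is a unique $(1,0)$-form $\varpi$, vanishing on $\calF'\oplus\R\xi$, such that on $P$
\begin{equation}\label{eq:deta}
d\eta=\zeta\wedge\bar\varpi+\bar\zeta\wedge\varpi .
\end{equation}
A change of $\calF'$ replaces $\varpi$ by $\varpi+s\zeta$ with $s$ real. Since $\nabla$ is transversely torsion-free and preserves $\calF$, $\f$ and $d\eta$, its connection forms satisfy
\begin{equation}\label{eq:first}
d\zeta=\alpha\wedge\zeta,\qquad d\varpi=-\bar\alpha\wedge\varpi+\gamma\wedge\zeta ,
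\end{equation}
with $\gamma$ real. In particular $\calG$ is a foliation, and along its leaves $\alpha$ is the Bott connection of $\nu$.

Put $\theta=\alpha+\bar\alpha$. The curvature forms $d\alpha$ and $d\gamma+\theta\wedge\gamma$ come from the local orbit spaces and are of type $(1,1)$. Differentiating \eqref{eq:first}, we find
\begin{equation}\label{eq:second}
d\alpha=\zeta\wedge(A\bar\varpi+B\bar\zeta),\qquad
d\gamma+\theta\wedge\gamma=-B\,\zeta\wedge\bar\varpi-\bar B\,\bar\zeta\wedge\varpi+iC\,\zeta\wedge\bar\zeta
\end{equation}
for functions $A,B,C$ with $C$ real. Under $\zeta\mapsto c\zeta$, the function $A$ is unchanged, while $\gamma$ and $B$ are multiplied by $|c|^{-2}$.

Lift the flow naturally to $P$. Then $\alpha(\xi)=0$, and the flow preserves $\zeta$ and $\alpha$. Equations \eqref{eq:first} and \eqref{eq:second} give $\Lie_\xi\varpi=\gamma(\xi)\zeta$ and $\Lie_\xi\gamma=d(\gamma(\xi))+\gamma(\xi)\theta$. Hence
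\begin{equation}\label{eq:shear}
\psi_t^*\varpi=\varpi+\sigma_t\zeta,\qquad \psi_t^*\gamma=\gamma+d\sigma_t+\sigma_t\theta,\qquad\text{where }\ \sigma_t=\int_0^t\gamma(\xi)\circ\psi_s\,ds .
\end{equation}
Fix for the moment any Hermitian metric on $\nu$, and let $r_t$ be the norm of $d\psi_t$ on $\nu$. In estimates, functions on $P$ are evaluated at unit covectors.

\begin{lemma}\label{lem:shear}
As $|t|\to\infty$, we have $1+r_t^2=o(|\sigma_t|)$ uniformly on $M$. Consequently:
\begin{enumerate}
\item $A=0$;
\item the linear holonomy of every loop in a leaf of $\calG$ has modulus one;
\item $\calF'$ can be chosen so that $\gamma(\xi)$ is nowhere zero.
\end{enumerate}
\end{lemma}
\begin{proof}
In the coordinates $(\varpi,\zeta)$ given by suitable unit covectors, $d\psi_t|_\calH$ has the matrix
\[
\begin{pmatrix} r_t^{-1}&\sigma_tr_t^{-1}\\ 0&r_t\end{pmatrix}.
\]
Since $E_t\to\calF$, the image of a unit vector of $\calF$ has length $o(\lambda_t)$. So $r_t^{-1}=o(\lambda_t)$. The same argument for $\psi_{-t}$ at the image point gives $r_t=o(\lambda_t)$. Hence $\lambda_t$ is comparable to $|\sigma_t|r_t^{-1}$, and the estimate follows.

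1. The invariance of $d\alpha$ gives $A\sigma_t=B-B\circ\psi_t$. The flow takes a unit covector to one of length $r_t^{-1}$, so the right hand side is $O(1+r_t^2)$. Thus $A=0$.

2. For a unit vector $X\in\calG$ we have $|d\psi_tX|=O(1+r_t^{-1})$. Therefore $(\psi_t^*\gamma-\gamma)(X)=O(1+r_t^2)$. By \eqref{eq:shear}, the total change of $\log|\sigma_t|$ along the horizontal lift of a fixed leafwise loop tends to zero as $t\to\infty$. If this lift joins $\zeta$ to $c\zeta$, the change is $-2\log|c|$. So $|c|=1$.

3. Fix $\tau>0$ such that $\sigma_\tau$ is nowhere zero. Replace $\varpi$ by $\varpi+s\zeta$, where $s=\frac1\tau\int_0^\tau\sigma_t\,dt$. Then $\gamma(\xi)$ is replaced by $\gamma(\xi)+\xi(s)=\sigma_\tau/\tau$.
\end{proof}

From now on $\calF'$ is chosen as in part 3. The next proof uses a contraction argument familiar from transversely conformal foliations; compare \cite{FT}.

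\begin{proposition}\label{prop:riem}
The bundle $\nu$ has a smooth Hermitian metric that is invariant under the holonomy of $\calG$.
\end{proposition}
\begin{proof}
Since $d\alpha=B\,\zeta\wedge\bar\zeta$, the form $\alpha$ defines a holonomy invariant connection on the local leaf spaces of $\calG$. Fix a small radius, and let $D_p$ be the disc of this radius in $\nu_p$. The exponential map identifies $D_p$ with a neighbourhood of $p$ in the local leaf space. In these charts the holonomy along a leafwise path is linear. It is defined on every vector whose transport along the path remains in the discs.

We claim that the linear holonomy along all leafwise paths is uniformly bounded. If not, for each $m$ there is a leafwise path along which the logarithm of its norm goes from $0$ to $-3m$. Let $p_j$ be the last point at which it equals $-3j$, for $0\le j\le m$. For $i<j$, the holonomy from $p_i$ to $p_j$ is then defined on all of $D_{p_i}$ and has norm at most $e^{-3}$.

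If $m$ is large, two such points are very close. The change of chart from $\frac12D_{p_j}$ to $D_{p_i}$ is then defined, has derivative at most $2$, and takes $0$ into $\frac12D_{p_i}$. Composing it with the holonomy gives a contraction of $D_{p_i}$ into a compact part of itself. Its fixed point yields a leafwise loop that contradicts Lemma \ref{lem:shear}. This proves the claim.

Taking the supremum of the lengths of all holonomy images of a vector gives an invariant Borel metric on $\nu$, comparable to the original one. It remains to smooth it. Let $d\mathfrak a$ be its area measure on the local leaf spaces. Let $k$ be a smooth nonincreasing function, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For small nonzero $w\in\nu_p$ put
\[
F(w)=\int k\big(|\exp_p^{-1}(q)/w|^2\big)\,d\mathfrak a(q),
\]
where the quotient of two vectors of the complex line $\nu_p$ is a complex number. The function $F$ is smooth, and it is invariant under rotations and holonomy. It is comparable to $|w|^2$ and has positive radial derivative. A sufficiently low level set of $F$ is the unit circle bundle of the required metric.
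\end{proof}

\subsection{The transverse curvature}

Let $Q\subset P$ be the unit circle bundle of the metric just constructed. It is a closed $6$-manifold, on which $\zeta,\varpi,\gamma,\operatorname{Im}\alpha$ form a coframe. Let $Z,W,T,V$ be the dual frame, with $Z$ and $W$ complex, and let $\mu$ be the associated volume form.

The lift of $\calG$ to $Q$ is spanned by $T,W,\overline W$. The forms $\zeta$ and $\alpha$ are basic for it, and so are the functions $B$ and
\[
\kappa=\alpha(Z)=\bar\alpha(Z)=\tfrac12\theta(Z).
\]
The field $Z$ takes basic functions to basic functions. Equations \eqref{eq:first} and \eqref{eq:second} give
\begin{equation}\label{eq:div}
\dv_\mu T=\dv_\mu W=0,\qquad \dv_\mu Z=-3\kappa .
\end{equation}
In the last formula, $\bar\zeta,\varpi,\bar\varpi,\gamma$ contribute $\kappa,-\kappa,-\kappa,-2\kappa$ respectively.

Let $\Pi$ be the average over leaf closures with respect to $\mu$. By Molino's theorem it takes smooth functions to smooth basic functions, and it is the $L^2$-orthogonal projection onto them. Integrating by parts against basic functions and using \eqref{eq:div}, we get
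\begin{equation}\label{eq:Pi}
\Pi\circ T=\Pi\circ W=\Pi\circ\overline W=0,\qquad \Pi\circ Z=Z\circ\Pi .
\end{equation}

\begin{proposition}\label{prop:B}
The function $B$ is real and nowhere zero, and $dB+B\theta=0$.
\end{proposition}
\begin{proof}
Since $d\alpha$ is closed, $dB+B\theta=B_1\zeta+B_2\bar\zeta$, with $B_1,B_2$ basic. Apply $d+\theta\wedge{}$ to the second equation in \eqref{eq:second}. Using $d\theta=(B-\bar B)\zeta\wedge\bar\zeta$ and $d(\zeta\wedge\bar\varpi)=\gamma\wedge\zeta\wedge\bar\zeta$, we obtain
\[
i\,dC\equiv2(B-\bar B)\gamma+\bar B_2\varpi-B_2\bar\varpi\pmod{\zeta,\bar\zeta}
\]
on $Q$. So $T(C)$ and $W(C)$ are basic, and they vanish by \eqref{eq:Pi}. Thus $B$ is real and $B_1=\bar B_2=0$. The equation $dB+B\theta=0$ shows that $B$ vanishes either nowhere or everywhere.

Suppose that $B\equiv0$. Write
\[
\eta=f\gamma+\bar a\varpi+a\bar\varpi+\bar b\zeta+b\bar\zeta ,
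\]
where $f=1/\gamma(\xi)$ has constant sign. Evaluating \eqref{eq:deta} on the pairs $(Z,T)$, $(Z,W)$ and $(Z,\overline W)$ gives
\[
(Z-2\kappa)f=\bar a+T\bar b,\qquad (Z-\kappa)\bar a=W\bar b,\qquad (Z-\kappa)a=1+\overline W\bar b .
\]
By \eqref{eq:Pi}, the averages $f_0=\Pi f$ and $a_0=\Pi a$ satisfy
\[
(Z-2\kappa)f_0=\bar a_0,\qquad (Z-\kappa)\bar a_0=0,\qquad (Z-\kappa)a_0=1 .
\]
It follows that
\[
(Z-3\kappa)\big(2f_0a_0-a_0^2\bar a_0\big)=2f_0 .
\]
By \eqref{eq:div}, the left hand side is a divergence and has integral zero. The right hand side is nowhere zero, a contradiction.
\end{proof}

We now replace $Q$ by the level set $\{|B|=\frac12\}\subset P$, on which $\theta=0$. With $\eps=-2B=\pm1$, the structure equations become
\begin{equation}\label{eq:final}
\begin{aligned}
d\zeta&=\alpha\wedge\zeta,& d\alpha&=-\tfrac\eps2\zeta\wedge\bar\zeta,\\
d\varpi&=\alpha\wedge\varpi+\gamma\wedge\zeta,\qquad& d\gamma&=\tfrac\eps2\,d\eta+iC\,\zeta\wedge\bar\zeta .
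\end{aligned}
\end{equation}

\subsection{The torus fibration}

\begin{proposition}\label{prop:torus}
A parabolic structure is finitely covered by a torus bundle model.
\end{proposition}
\begin{proof}
\emph{Step 1: an action of $\R^3$.}
By \eqref{eq:final}, the transverse metric $|\zeta|^2$ has constant curvature $\eps$. So there is a developing map $x:\widetilde M\to\Sigma$, equivariant for a homomorphism $\rho:\Gamma=\pi_1(M)\to G_\eps$. It is a Riemannian submersion for the complete metric $|\zeta|^2+|\varpi|^2+\gamma^2$, hence a fibre bundle. Its fibres are connected because $\Sigma$ is simply connected.

Define $\Theta$ by \eqref{eq:modelframe}. This is a $\rho$-equivariant $\R^3$-valued form on $\widetilde M$. By \eqref{eq:dTheta} and \eqref{eq:final}, it satisfies $d\Theta=iC\,\zeta\wedge\bar\zeta\;x$. For $w\in\R^3$, define the vector field $K_w$ by $dx(K_w)=0$ and $\Theta(K_w)=w$. These fields preserve $\Theta$ and commute. They are complete, since they have constant length on each fibre. Thus $\R^3$ acts on $\widetilde M$, and its orbits are the fibres.

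A diffeomorphism preserving $x$ and $\Theta$ is determined by the image of one point. Hence all points have the same stabilizer $\Lambda_0\subset\R^3$, and every element of $\Ker\rho$ acts as an element of $\R^3$.

\emph{Step 2: $\rho(\Gamma)$ is discrete.}
Let $G$ be its closure. It acts cocompactly on $\Sigma$, and its Lie algebra is the structural Lie algebra of $\calG$. The leaves are complete and flat, so their coverings have polynomial growth. By Carri\`ere's theorem the Lie algebra of $G$ is nilpotent. As a subalgebra of $\mathfrak{so}(3)$ or $\mathfrak{so}(2,1)$, it has dimension at most one.

Suppose that the dimension is one. The adjoint representation of $G_\eps$ is $\R^3$, so $G$ preserves a line in $\R^3$. There are three cases.
\begin{itemize}
\item The line meets $\Sigma$ at a point $x_0$. A subgroup of index at most two in $\Gamma$ preserves the fibre $\R^3/\Lambda_0$ over $x_0$. It acts there properly and cocompactly by Euclidean isometries, with linear parts given by $\rho$. By Bieberbach's theorem $\rho(\Gamma)$ is finite, a contradiction.
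\item $\eps=-1$ and the line is spacelike. Then $G$ preserves a geodesic of $\Sigma$, so it is not cocompact.
\item $\eps=-1$ and the line is null. In a suitable upper half-plane coordinate $z$, the group $G$ acts by real affine maps. It preserves $\upsilon=d(\operatorname{Re}z)/\operatorname{Im}z$, whose differential is the area form. So $\upsilon$ descends to $M$. By \eqref{eq:final}, the differential of $\chi=i\gamma\wedge\varpi\wedge\bar\varpi$ is divisible by $\zeta\wedge\bar\zeta$, and hence $d\chi\wedge\upsilon=0$. The volume form $\chi\wedge d\upsilon$ of $M$ is then exact, which is impossible.
\end{itemize}

Thus $\rho(\Gamma)$ is discrete. After passing to a finite cover, $\Delta=\rho(\Gamma)$ acts freely on $\Sigma$. By Step 1, $\widehat M=\widetilde M/\Ker\rho$ is a principal $\R^3/\Lambda$-bundle over $\Sigma$ with connection $\Theta$, for a discrete $\Delta$-invariant subgroup $\Lambda$. Its fibres are those of $M\to\Sigma/\Delta$, so $\Lambda$ is a lattice. The orbits of $\xi$ and their transverse complex structure are defined by $\zeta$ and $\varpi$, exactly as in Example \ref{ex:torus}.

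\emph{Step 3: normalization of $\eta$.}
Multiply $\Theta$ and $\Lambda$ by two. Then \eqref{eq:final} shows that $d\eta-d\langle x,\Theta\rangle$ is pulled back from $\Sigma$. In particular $d\eta$ is invariant under the torus.

Let $\eta'$ be the torus average of $\eta$. The form $\eta-\eta'$ is closed and has average zero. So it equals $du$ for a unique function $u$ of average zero, and uniqueness makes $u$ invariant under $\Delta$. The form $\eta'-\langle x,\Theta\rangle$ is torus invariant and has horizontal differential. By Cartan's formula it is constant on each $K_w$. Therefore
\[
\eta'=\langle x+v,\Theta\rangle+x^*\beta
\]
for a $\Delta$-invariant vector $v$ and a $\Delta$-invariant $1$-form $\beta$ on $\Sigma$.

The field $K_x$ is torus invariant and proportional to $\xi$. So $\langle x+v,x\rangle$ is the average of $\eta(K_x)$, and it is nowhere zero. Add $(x^*\beta)\,x/\langle x+v,x\rangle$ to $\Theta$. This does not change $\varpi$, and it brings $\eta'$ to the form \eqref{eq:modeleta}.

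Finally, let $\psi'_t$ be the Reeb flow of $\eta'$, and put $\Psi(p)=\psi'_{u(p)}(p)$. Then $\Psi^*\eta'=\eta'+du=\eta$, and $\Psi$ induces the identity on the transverse structure. So $\Psi$ is a local diffeomorphism of $M$. Being homotopic to the identity, it is a diffeomorphism. By (N) it is an isomorphism onto the model.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

%------------------------------------
\section{Structures of lower rank}

\begin{theorem}\label{thm:lower}
Let $M$ be a closed normal almost contact $5$-manifold of constant rank less than five.
\begin{enumerate}
\item If the rank is one, then after a time change the flow is the suspension of a biholomorphism of a compact complex surface.
\item If the rank is three and the structure is not isometric, then $\calF=\calH\cap\Ker d\eta$ is a Riemannian foliation. Either its leaves are the fibres of a $\C P^1$-bundle over a closed Sasakian $3$-manifold, or all of them are covered by $\C$.
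\end{enumerate}
\end{theorem}

Part 1 is Tischler's well-known argument; compare \cite{Man}. One replaces the closed form $\eta$ by a nearby closed form with rational periods, and applies (N).

For part 2, write locally $d\eta=\pm i\zeta\wedge\bar\zeta$, with $\zeta$ of type $(1,0)$ and $\zeta(\xi)=0$. This determines $\zeta$ up to a factor of modulus one. The kernel of $d\eta$ is integrable and $\eta$ is closed on its leaves. So $\calF$ is a foliation by Riemann surfaces, with invariant transverse volume form $\eta\wedge d\eta$. Since the flow is transversely holomorphic, we can write
\[
d\zeta=\alpha\wedge\zeta+\beta\wedge\bar\zeta ,
\]
with $\beta$ of type $(1,0)$ and $\beta(\xi)=0$. The restriction of $\beta$ to $\calF$ is the twist of the theory of Monge--Amp\`ere foliations \cite{Burns}. From $d^2\eta=d^2\zeta=0$ we get, along the leaves,
\begin{equation}\label{eq:twist}
\alpha+\bar\alpha=0,\qquad d\alpha=\beta\wedge\bar\beta,\qquad d\beta=2\alpha\wedge\beta .
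\end{equation}
So $\beta$ is a holomorphic section of a line bundle on each leaf. It either vanishes on that leaf or has isolated zeros.

\begin{proposition}\label{prop:twist}
If $\beta|_\calF$ is not identically zero, then the flow is periodic.
\end{proposition}
\begin{proof}
Let $U$ be a component of the open set where $\beta|_\calF\neq0$. We first give $U$ a canonical metric. Declaring $\beta\wedge\zeta$ to have unit length defines a metric on the transverse canonical bundle. We have
\[
d(\beta\wedge\zeta)\equiv3\alpha\wedge\beta\wedge\zeta\pmod{\zeta\wedge\bar\zeta},
\]
so its Chern connection form is $3\alpha$ on $\calF$. Its curvature thus restricts to $3\beta\wedge\bar\beta\ne0$ on $\calF$. The orthogonal of $\calF$ for this curvature form is a canonical complement of $\calF$ in $\calH$. We use $|\beta|^2$ on $\calF$, $|\zeta|^2$ on the complement, and $\eta^2$ on $\R\xi$. All automorphisms of $U$ preserve this metric.

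Its volume form is a constant multiple of $\eta\wedge d\eta\wedge i\beta\wedge\bar\beta$, so $U$ has finite volume. By Poincar\'e recurrence and Lemma \ref{lem:proper}, the flow has compact closure in the automorphism group of $U$.

Let $K$ be an infinitesimal automorphism of $U$. We claim that $m=\eta(K)$ is constant. Write $dm=-K\lrcorner\,d\eta=\bar u\zeta+u\bar\zeta$. Along the leaves, $d^2m=0$ gives $du=u\alpha-\bar u\beta$. This says that $dm$ is parallel for the flat Bott connection. So if $dm\neq0$ at one point of a leaf, then $u$ extends over the isolated zeros of $\beta$ and vanishes nowhere on that leaf.

Let $U'$ be the union of these leaves, and put $w=|u|^{-2}$ on $U'$. By \eqref{eq:twist}, along the leaves we have
\[
dw=\beta/u^2+\bar\beta/\bar u^2,\qquad d(\beta/u^2)=0 .
\]
Thus $w$ is leafwise harmonic and $|dw|/w$ is bounded. Define $F=e^{-w}$ on $U'$ and $F=0$ elsewhere. This Borel function is smooth on each leaf, and the leafwise forms $d^cF$ and $dd^cF=e^{-w}dw\wedge d^cw$ are bounded. We now argue as in Garnett's theorem \cite{Gar}. A partition of unity and Stokes' formula on plaques give
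\[
\int_Mdd^cF\wedge\eta\wedge d\eta=0 .
\]
The integrand has one sign, so $\beta|_\calF=0$ almost everywhere on the open set $U'$. Hence $U'$ is empty, which proves the claim.

The automorphism $K'=K-m\xi$ is therefore tangent to $\calF$. It preserves the line spanned by $\zeta$, while $\Lie_{K'}\zeta=\alpha(K')\zeta+\beta(K')\bar\zeta$. So $\beta(K')=0$, and $K'=0$. The automorphism group of $U$ is thus one-dimensional, and $\psi_\tau=\mathrm{id}$ on $U$ for some $\tau>0$. The identity theorem on $M\times S^1$ gives $\psi_\tau=\mathrm{id}$ on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}, part 2]
A periodic flow is isometric, so $\beta|_\calF=0$ by Proposition \ref{prop:twist}. Then $\eta^2+|\zeta|^2$ is an invariant transverse metric for $\calF$. By the transitivity in Molino's theorem, the universal covers of any two leaves are bi-Lipschitz diffeomorphic. They therefore have the same conformal type. We show that this type is not hyperbolic.

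Since $d\psi_t$ is unbounded, there are holomorphic discs $j_k$ in $M\times S^1$ with uniformly bounded derivatives, and times $t_k$, such that the derivative of $(\psi_{t_k}\times\mathrm{id})\circ j_k$ at the centre tends to infinity. By Brody's lemma \cite{Brody}, rescalings of these maps converge to a nonconstant entire curve. The forms $\eta$, $d\eta$ and the angle form of $S^1$ are invariant under the flow. Their pull-backs are thus bounded before rescaling, and vanish in the limit. Since the Levi form is semidefinite, the entire curve lies in a leaf of $\calF$.

So the leaves are all covered by $\C$, or are all spheres. In the second case they are the fibres of a bundle, by Reeb stability. The base is a closed normal contact $3$-manifold, hence Sasakian up to the sign of $\f$.
\end{proof}

%------------------------------------
\section{Characteristic connections and topology}

\subsection{Existence of a characteristic connection}

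\begin{corollary}\label{cor:char}
Let $M$ be a closed normal contact $5$-manifold.
\begin{enumerate}
\item Some compatible metric admits a characteristic connection if and only if $M$ is not finitely covered by one of the models. Such a metric exists whenever $\pi_1(M)$ contains no $\Z^2$ and is not virtually the group of a closed hyperbolic $3$-manifold. In particular it exists when $\pi_1(M)$ is finite.
\item If $M$ is a torus bundle model with $\eps=-1$, then no almost contact metric structure on the manifold $M$ admits a characteristic connection.
\end{enumerate}
\end{corollary}
\begin{proof}
Part 1 follows from Theorem \ref{thm:main} and Lemma \ref{lem:iso}, since the fundamental group of every torus bundle model contains $\Z^2$.

In part 2, $M$ is aspherical. Its fundamental group is an extension of the surface group $\Delta$ by $\Lambda$. Since $\Delta$ fixes no nonzero vector, this group has trivial centre. A closed aspherical manifold with this property has no nontrivial circle action \cite{CR}. So no Riemannian metric on $M$ has a nonzero Killing field, and \cite{FI} applies.
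\end{proof}

\subsection{An obstruction to normal structures of constant rank}

We write $\|M\|$ for the simplicial volume. It is multiplicative under finite covers. It vanishes if $M$ has a nontrivial circle action \cite{Yano}, and also if $M$ has an open cover of multiplicity at most $\dim M$ whose members have amenable image in $\pi_1(M)$ \cite{Gro}.

\begin{theorem}\label{thm:top}
A closed $5$-manifold with a normal almost contact structure of constant rank either fibres over the circle or has zero simplicial volume. There are closed almost contact $5$-manifolds that carry no such structure.
\end{theorem}
\begin{proof}
In rank one, $M$ fibres over the circle. An isometric structure gives a circle action. Bundles with fibre $S^2$ or $T^3$ have amenable covers of multiplicity at most four. By Theorems \ref{thm:main} and \ref{thm:lower}, only one case remains: a Riemannian foliation $\calF$ whose leaves are covered by $\C$.

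Lift $\calF$ to the circle bundle $Q$ of unit covectors $\zeta$, where it is transversely parallelizable. The leaf closures are the fibres $F$ of an $S^1$-equivariant bundle $Q\to Y$ with $\dim Y\le4$. The leaves are recurrent for Brownian motion, hence F\o lner. By Carri\`ere's theorem, the holonomy representation of the Lie foliation on $F$ has solvable image. Its kernel is the image of the fundamental group of a leaf, which is abelian. So $\pi_1(F)$ is solvable.

Each leaf closure in $M$ is the quotient of some $F$ by a closed subgroup of $S^1$, and therefore has virtually solvable fundamental group. Invariant tubular neighbourhoods of the orbits in $Y$ give tubular neighbourhoods of these closures. The induced cover of $Y/S^1$ has a refinement of multiplicity at most five. Its preimage is an amenable cover of $M$, so $\|M\|=0$.

For the last statement, let $N$ be a hyperbolic rational homology $3$-sphere, and let $\Delta$ be the $(2,3,7)$ triangle group. Let $X$ be a closed surface whose group has finite index in $\Delta$. The group $\Gamma=\pi_1(N)\times\Delta$ has finite abelianization. The product of the two hyperbolic volume cocycles is a bounded class of $\Gamma$ that is nonzero on $N\times X\to B\Gamma$.

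The manifold $N\times X$ is stably parallelizable. Framed surgeries on spheres of dimension $0$ and $1$, performed over $B\Gamma$, turn it into a stably parallelizable manifold $M$ with $\pi_1(M)=\Gamma$. They do not change its class in $H_5(\Gamma)$. Hence $b_1(M)=0$ and $\|M\|>0$. Finally $M$ is almost contact, because in dimension five the only obstruction for an oriented manifold is the class $W_3$ \cite{Gray}.
\end{proof}

%------------------------------------
\end{document}
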